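# A short proof of the constructibility theorem for good minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serebrennikov proved that the fibres of a projective family that are isomorphic, or crepant birational, to a fixed good klt minimal model are parametrized by a constructible set. We give a short proof, including the Calabi–Yau case on which his argument depends. It rests on two classical theorems of Hodge theory and one elementary lemma, which trivializes a family by averaging a vector field.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$. A *family* is a proper flat morphism $f:\mathcal X\to S$ to a smooth variety whose geometric fibres are normal varieties. Then $\mathcal X$ is normal, and the smooth locus $\mathcal X^\circ$ of $f$ has complement of codimension at least $2$ in each fibre.

Let $\mathcal B$ be an $\mathbb R$-divisor on $\mathcal X$. The family $(\mathcal X/S,\mathcal B)$ is *elementary* if the components of $\mathcal B$ are flat over $S$ and restrict to distinct prime divisors on each fibre. We write $(X_s,B_s)$ for the fibres.

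A *good klt model* is a proper klt pair $(X,B)$ such that $B$ is an effective $\mathbb R$-divisor and $K_X+B$ is semiample. Given one, consider the subsets
$$\mathrm{Iso}\subseteq\mathrm{Iso}^1\subseteq\mathrm{Bir}\subseteq S .$$
A point, closed or not, lies in $\mathrm{Bir}$ if its geometric fibre is crepant birational to $(X,B)$. It lies in $\mathrm{Iso}^1$ if the two are moreover isomorphic in codimension one, and in $\mathrm{Iso}$ if they are isomorphic as pairs. We call the family *isotrivial* over a subvariety of $S$ if all geometric fibres over it are isomorphic to base extensions of one closed fibre.

**Theorem 1.** *Let $(\mathcal X/S,\mathcal B)$ be an elementary family with $\mathcal B\ge0$, and let $(X,B)$ be a good klt model. Then $\mathrm{Bir}$ is a finite disjoint union of locally closed subvarieties over each of which the family is isotrivial. In particular, $\mathrm{Iso}$, $\mathrm{Iso}^1$ and $\mathrm{Bir}$ are constructible.*

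This contains Serebrennikov's main theorem [S3, Theorem 3.3], and it does not require $f$ to be projective. His formulation asks only that $K_X+B$ be nef, but intersects the three loci with the locus of good models. If one of these intersections is nonempty, then $\mathcal B\ge0$, $(X,B)$ is good, and every fibre over $\mathrm{Bir}$ is good. Indeed, semiampleness and the klt inequalities are invariant under crepant birational maps and field extensions. So his three loci are either all empty or equal to ours.

### Previous results

Finiteness and constructibility results of this kind were obtained with period maps by Szendrői [Sz] for Calabi–Yau threefolds, by Huybrechts [Hu] for hyperkähler manifolds, and by Xu [Xu] for certain Calabi–Yau pairs of dimension three. Serebrennikov [S1] treated all projective klt Calabi–Yau pairs with rational boundary; see also [S2]. He used the algebraicity of period maps [BBT], the finiteness of polarizations of a Hodge structure [BFMT], and Ambro's isotriviality theorem [Am].

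The only proof of the general case that I know is the one in [S3]. It starts from [S1] and also uses:

- deformation invariance of log plurigenera [HMX];
- Ambro's results on lc-trivial fibrations and automorphism groups;
- a descent argument in Galois cohomology;
- terminalizations [BCHM] and the decomposition of birational maps into flops [K2].

### What is new

The contribution is a simpler proof, which uses none of the results just listed. Its main tool is Lemma 2. Suppose that roots of the relative pluricanonical forms lift to proportional holomorphic forms on *some* generically finite cover of $\mathcal X$. The lifts define multivalued vector fields with poles of order less than one. Their averages therefore have no poles, and the flows of the averages trivialize the family.

We apply this lemma twice. For Calabi–Yau pairs, Hodge theory supplies the lift (§4). In general, the Calabi–Yau case gives a correspondence between $\mathcal X$ and $X\times S$, and the lifts are pulled back from $X$ (§5). Since any cover is allowed, the correspondence need not descend to a birational map. Since the lemma produces isomorphisms, no minimal model program is needed.

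Root covers of pluricanonical forms are classical in this subject [K1, Am]. The use of their Hodge structures as birational invariants follows [S1, S2]. The vector field is a holomorphic version of Moser's [Mo]. To my knowledge, Lemma 2 and its use for arbitrary Kodaira dimension are new.

## 2. Tools

Besides resolution of singularities and textbook facts, we use two general theorems. In both, $S$ is a smooth complex variety.

**Theorem A** (Cattani–Deligne–Kaplan [CDK, Theorem 1.1]). *Let $(\mathbb V,Q)$ be a polarized integral variation of Hodge structure of weight $0$ on $S$, and let $c$ be an integer. The space of pairs $(s,u)$, where $u\in\mathbb V_s$ is integral of type $(0,0)$ and $Q(u,u)\le c$, is algebraic and finite over $S$.*

**Theorem B** (Deligne [De, Théorème 4.1.1]). *Let $h:Z\to S$ be smooth and projective, and let $\overline Z$ be a smooth compactification of $Z$. Then $H^n(\overline Z,\mathbb Q)\to H^0(S,R^nh_*\mathbb Q)$ is surjective.*

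**Spreading out.** Suppose that the generic fibres of two families of pairs over a variety $T$ become isomorphic over some extension of $k(T)$. The isomorphism is defined over a finitely generated extension, so it spreads out over a variety $T'$ dominating $T$. Every geometric point of some dense open subset of $T$ lifts to $T'$. Hence the geometric fibres over all points of that open set, including the generic point, are isomorphic.

Spreading out a common resolution gives the same statement for crepant birational maps, for isomorphisms in codimension one, and for birational maps preserving given forms. In particular, these relations are unaffected by extensions of algebraically closed fields.

**Integrable forms.** A rational $m$-canonical form $\rho$ on a complex variety is *integrable* if $\int|\rho|^{2/m}<\infty$. This is preserved by pullback under dominant generically finite rational maps. An integrable rational top-degree form ($m=1$) on a smooth variety is holomorphic.

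If $(X,B)$ is proper and klt, then sections of $m(K_X+B)$ are integrable. Indeed, on a log resolution their poles lie on a simple normal crossing divisor and have order less than $m$.

## 3. Averaging a vector field

Fix $m\ge1$, and let $f:\mathcal X\to S$ be a family of relative dimension $n$. A *marking* is a tuple $\sigma=(\sigma_0,\dots,\sigma_N)$ of nonzero rational sections of $(\Omega^n_{\mathcal X^\circ/S})^{\otimes m}$ such that:

- **(M1)** the support of $\operatorname{div}\sigma_i$ contains no fibre;
- **(M2)** $g=[\sigma_0:\dots:\sigma_N]$ is a morphism $\mathcal X\to\mathbb P^N$;
- **(M3)** $\operatorname{div}\sigma_i\le0$ on $g^{-1}\{x_i\ne0\}$.

For $N=0$, the last two conditions just say that $\sigma_0$ has no zeros. Poles are allowed.

Markings pull back along morphisms from smooth varieties to $S$. In particular, the closed fibres are *marked varieties*. Isomorphisms and birational maps of marked varieties are required to identify the forms exactly, not just up to scalars.

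**Lemma 2.** *Let $(\mathcal X/S,\sigma)$ be a marked family over $\mathbb C$. Suppose there are a smooth projective variety $Z$, a dominant generically finite map $p:Z\dashrightarrow\mathcal X$, and holomorphic $n$-forms $\alpha_0,\dots,\alpha_N$ on $Z$ such that:*

*(a) the image of $\alpha_i$ in $\Omega^n_{\mathbb C(Z)/\mathbb C(S)}$ has $m$-th power $p^*\sigma_i$;*

*(b) $\alpha_i\in\mathbb C(Z)\cdot\alpha_0$ for all $i$.*

*Then all closed fibres are isomorphic as marked varieties.*

*Proof.* Since $S(\mathbb C)$ is connected, it suffices to prove that nearby fibres are isomorphic. So assume that $S$ has étale coordinates $t_1,\dots,t_r$. Let
$$\tilde\sigma_i=(dt_1\wedge\dots\wedge dt_r)^m\,\sigma_i .$$
This is an $m$-canonical form on $\mathcal X$ with the same divisor as $\sigma_i$. Holomorphic forms pull back to holomorphic forms, so we may assume that $L=\mathbb C(Z)$ is Galois over $\mathbb C(\mathcal X)$, with group $\Gamma$.

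*The vector field.* On $Z$, put
$$\beta_i=dt_2\wedge\dots\wedge dt_r\wedge\alpha_i,\qquad \mu_i=dt_1\wedge\beta_i .$$
By (a), $\mu_i^m=p^*\tilde\sigma_i\ne0$. Define a rational vector field $v$ by $\iota_v\mu_i=\beta_i$, that is,
$$v(\varphi)\,\mu_i=d\varphi\wedge\beta_i\qquad(\varphi\in L).\tag{1}$$
By (b), $v$ does not depend on $i$. By (1), it lifts $\partial/\partial t_1$. Holomorphic forms on $Z$ are closed, so the Lie derivative $\mathcal L_v\mu_i=d\beta_i$ vanishes. The average
$$w=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma\circ v\circ\gamma^{-1}$$
is therefore a rational vector field on $\mathcal X$ that lifts $\partial/\partial t_1$ and satisfies $\mathcal L_w\tilde\sigma_i=0$ for all $i$.

*The average is regular.* Let $E\subset\mathcal X$ be a prime divisor, and let $\varphi\in\mathcal O_{\mathcal X,E}$. By (M3) there is an $i$ with $\operatorname{ord}_E\tilde\sigma_i\le0$. Let $E'$ be any prime divisor over $E$ in the normalization of $\mathcal X$ in $L$, and let $e$ be its ramification index. The ramification formula gives
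$$\operatorname{ord}_{E'}\mu_i=\frac em\operatorname{ord}_E\tilde\sigma_i+e-1\le e-1 .$$
The rational map from this normalization to $Z$ is defined at the generic point of $E'$, so $d\varphi\wedge\beta_i$ is regular there. By (1),
$$\operatorname{ord}_{E'}v(\varphi)>-e .$$
This holds for every $E'$ over $E$, with the same $e$, and $\Gamma$ permutes these divisors. So the same bound holds for $w(\varphi)$, which is the average of the conjugates of $v(\varphi)$. Thus the integer $\operatorname{ord}_E w(\varphi)$ is greater than $-1$, hence nonnegative. As $\mathcal X$ is normal, $w$ is a derivation of $\mathcal O_{\mathcal X}$.

*The flow.* Such a derivation has a local holomorphic flow, even at singular points. To see this, embed $\mathcal X$ locally in an affine space and lift $w$ to a vector field there. The lift preserves the ideal of $\mathcal X$, so its flow preserves $\mathcal X$.

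By properness, the flow exists for small times on a neighbourhood of any given fibre. It covers translation in $t_1$ and preserves each $\tilde\sigma_i$, hence each $\sigma_i$. Repeating the construction for $t_2,\dots,t_r$ and composing the flows, we identify the given marked fibre with all nearby ones. These isomorphisms are algebraic by GAGA. ∎

## 4. One form

**Proposition 3.** *Let $(\mathcal X/S,\sigma)$ be a family over $\mathbb C$ marked by a single form. Let $\rho$ be an integrable $m$-canonical form on a variety $X$. Suppose that $(X_s,\sigma_s)$ is birational to $(X,\rho)$ for all $s$ in a Zariski dense set $W\subseteq S(\mathbb C)$. Then all closed fibres are isomorphic as marked varieties.*

*Proof.* We verify the hypothesis of Lemma 2. For this purpose we may shrink $S$ or replace it by a generically finite cover.

*Root covers.* Over a dense smooth open subset of $X$, the equation $\omega^m=\rho$ defines a finite étale cover inside the canonical bundle, carrying a tautological $n$-form. Let $V$ be a smooth projective model of this cover, which may be disconnected. The tautological form $\omega_V$ is integrable, hence holomorphic.

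Apply the same construction to $\sigma$ in the relative canonical bundle. After shrinking $S$, we obtain a smooth projective morphism $h:Z\to S$, a generically finite map $Z\dashrightarrow\mathcal X$, and a rational relative $n$-form $\omega$ with $\omega^m=\sigma$. We may assume that each $Z_s$ is a model of the root cover of $(X_s,\sigma_s)$. For $s\in W$, the pair $(Z_s,\omega_s)$ is then birational to $(V,\omega_V)$. In particular, $\omega_s$ is holomorphic.

*A Hodge class of fixed norm.* Let $T(V)\subseteq H^n(V,\mathbb Z)/\text{torsion}$ be the lattice of integral classes in the smallest rational Hodge substructure whose complexification contains $H^{n,0}(V)$. It has two properties.

1. It is primitive for every ample class, because cup product with such a class is a morphism of Hodge structures that kills $H^{n,0}$. So the cup product pairing, with the usual sign, polarizes it.
2. It is a birational invariant, together with this pairing. Indeed, for a birational morphism $\pi$ of smooth projective models, $\pi^*$ preserves the pairing, is bijective on $H^{n,0}$, and has the integral left inverse $\pi_*$.

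Let $\mathbb H$ be the primitive part of $R^nh_*\mathbb Z/\text{torsion}$ for a relatively ample class. For each $s\in W$, these properties give an isometric embedding of integral Hodge structures
$$u_s:T(V)\to\mathbb H_s,\qquad u_s[\omega_V]=[\omega_s].$$
The variation $\operatorname{Hom}(T(V),\mathbb H)$ has weight $0$. It is polarized by a fixed positive multiple of $(u,u')\mapsto\operatorname{tr}(u^*u')$, where $u^*$ is the adjoint for the cup product pairings. Since $u_s^*u_s=\mathrm{id}$, all the $u_s$ have the same norm.

By Theorem A, the points $(s,u_s)$ lie on a scheme finite over $S$. Some irreducible component of their Zariski closure dominates $S$, and those points that lie on this component are dense in it. Replace $S$ by the smooth locus of that component, and $W$ by the points $(s,u_s)$ on it. Now the $u_s$ are the values of a single flat section $u$.

*Lifting the form.* By Theorem B, the flat section $u[\omega_V]$ of $R^nh_*\mathbb C$ comes from a class on a smooth projective compactification $\overline Z$. Let $\alpha$ be the holomorphic $n$-form representing the $(n,0)$-component of that class.

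Restriction preserves Hodge types, so $[\alpha|_{Z_s}]=[\omega_s]$ for $s\in W$. Both forms are holomorphic, hence $\alpha|_{Z_s}=\omega_s$. The union of these fibres is Zariski dense in $Z$, so $\alpha$ induces the relative form $\omega$. Lemma 2 now applies to any component of $\overline Z$; condition (b) is vacuous. ∎

## 5. Several forms

In this section, $k$ is a countable algebraically closed subfield of $\mathbb C$. A complex point of a $k$-variety is *generic* if it lies over the generic point. Since $k$ is countable, almost every complex point is generic.

**Proposition 4.** *Let $(\mathcal X/S,\sigma)$ be a marked family and $(X,\rho)$ a marked variety, both over $k$. Assume that the $\rho_i$ are integrable, and that the morphism they define from $X$ onto its image $Y\subseteq\mathbb P^N$ has geometrically integral generic fibre. Suppose that $(X_s,\sigma_s)$ is birational to $(X,\rho)$ for all $s$ in a dense set $W\subseteq S(k)$. Then all fibres over $S(\mathbb C)$ are isomorphic as marked varieties.*

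*Proof.* *Fibring over $Y\times S$.* For $s\in W$, the given birational map commutes with the maps to $\mathbb P^N$, so $g(X_s)=Y$. By density, $g(\mathcal X)=Y$, and we obtain
$$G=(g,f):\mathcal X\to Y\times S .$$
For $s\in W$, the fibre of $G$ over the generic point of $Y\times\{s\}$ is birational to the generic fibre of $X\to Y$, so it is geometrically integral. These points are dense in $Y\times S$. Also, the generic fibre of $G$ is normal, because $\mathcal X$ is. Geometric integrality and normality of fibres are constructible conditions. Together with generic flatness, this shows that $G$ is a family over a smooth dense open set $U\subseteq Y\times S$.

Choose a nonzero rational top-degree form $\theta$ on $Y$ and write
$$\sigma_0=\theta^m\,\tau,\qquad \rho_0=\theta^m\,\tau_X .$$
Here $\tau$ is an $m$-canonical form relative to $G$, and $\tau_X$ is one relative to $X\to Y$. Shrink $U$ so that $\theta$ is regular on it, neither $\theta$ nor $x_0$ vanishes on it, and $\tau$ satisfies (M1). Over $U$ we then have $\operatorname{div}\tau=\operatorname{div}\sigma_0\le0$. Thus the single form $\tau$ marks $G$ over $U$.

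*A correspondence.* By Fubini's theorem, $\tau_X$ is integrable on almost every fibre of $X\to Y$. Choose a generic $y\in Y(\mathbb C)$ with this property, and write $F$ for the fibre of $X\to Y$ over $y$. Restrict $(G,\tau)$ to the nonempty open set
$$U_y=\{s\in S_{\mathbb C}:(y,s)\in U_{\mathbb C}\}.$$
The fibres over the dense subset $W\cap U_y$ are birational to $(F,\tau_X|_F)$. By Proposition 3, so are all closed fibres over $U_y$.

Now choose $s$ such that $(y,s)$ is generic in $Y\times S$, which is possible because $k(Y)$ is countable. We conclude that the generic fibres of $\mathcal X$ and of $X\times S$ over $Y\times S$, with the forms $\tau$ and $\tau_X$, become birational over $\mathbb C$. By spreading out, they are already birational over a finite extension of $k(Y\times S)$.

Let $L$ be their common function field over that extension. It is finite over $k(\mathcal X)$ and contains $k(X)$, and the two copies of $k(Y)$ in it agree. In $L$ we have $\tau=\tau_X$ as forms relative to $k(Y\times S)$. Multiplying by $(x_i/x_0)\theta^m$ gives
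$$\sigma_i=\rho_i\quad\text{in }(\Omega^n_{L/k(S)})^{\otimes m}\quad\text{for all }i.\tag{2}$$

*Lifting the forms.* Choose a smooth projective generically finite cover $V\to X$ on which each $\rho_i$ is the $m$-th power of a rational $n$-form $\omega_i$. The $\omega_i$ are holomorphic, because they are integrable. They are proportional over $k(V)$, because $\dim V=n$.

Replace $L$ by a finite extension containing $k(V)$. Let $Z$ be a smooth projective model of $L$ on which the induced map $q:Z\to V$ is a morphism. The holomorphic forms $\alpha_i=q^*\omega_i$ satisfy (b), and they satisfy (a) by (2). Extend scalars to $\mathbb C$ and apply Lemma 2. ∎

## 6. Proof of Theorem 1

By spreading out, the three loci commute with extension of the algebraically closed ground field. All the data are defined over the algebraic closure of a finitely generated field. So we may assume that $k$ is countable and contained in $\mathbb C$. It suffices to prove the following.

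**Claim.** *If $\mathrm{Bir}$ is dense in $S$, then the family is isotrivial over a dense open subset of $S$.*

Indeed, apply the claim to a smooth irreducible open subset of the closure of $\mathrm{Bir}$. We get a nonempty open subset $S_1$ of that closure over which the family is isotrivial. It meets $\mathrm{Bir}$, so it lies in $\mathrm{Bir}$. Repeat with $\mathrm{Bir}\smallsetminus S_1$, whose closure is strictly smaller. The process stops because $S$ is Noetherian. Each of $\mathrm{Iso}$ and $\mathrm{Iso}^1$ is a union of some of the resulting strata.

We now prove the claim. By spreading out over the closure of each point of $\mathrm{Bir}$, the set $W=\mathrm{Bir}\cap S(k)$ is dense. For each $s\in W$, choose a crepant birational map $\phi_s:(X_s,B_s)\dashrightarrow(X,B)$.

**Step 1. Rational coefficients.** Write $K_X+B\sim_{\mathbb R}\sum a_lA_l$, where $a_l>0$ and the $A_l$ are base point free Cartier divisors. Consider the finite set consisting of $0$, the $a_l$, the coefficients of $\mathcal B$, and the coefficients of the crepant pullback of $B$ to one log resolution.

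Choose a $\mathbb Q$-linear map $\lambda:\mathbb R\to\mathbb Q$ with $\lambda(1)=1$ that is very close to the identity on this set. To construct it, extend $1$ to a $\mathbb Q$-basis and send the other basis elements to nearby rationals.

Applied to coefficients, $\lambda$ takes $\mathbb R$-Cartier divisors to $\mathbb Q$-Cartier divisors, takes $\sim_{\mathbb R}$ to $\sim_{\mathbb Q}$, and commutes with pullback. Hence $(X,\lambda B)$ is a good klt model, $\lambda\mathcal B\ge0$, and each $\phi_s$ remains crepant. Distinct nonzero coefficients of $\mathcal B$ remain distinct and nonzero, so replacing $\mathcal B$ by $\lambda\mathcal B$ does not change the isomorphisms between fibres. We may therefore assume that $B$ and $\mathcal B$ are $\mathbb Q$-divisors.

**Step 2. Marking the fibres over $W$.** Take $m$ sufficiently divisible. Then $m\mathcal B$ is integral, $m(K_X+B)$ is Cartier and base point free, and a basis $\rho_0,\dots,\rho_N$ of its sections defines a morphism $g_X:X\to Y\subseteq\mathbb P^N$ with $g_{X*}\mathcal O_X=\mathcal O_Y$. View the $\rho_i$ as rational $m$-canonical forms. With $H_i=\{x_i=0\}$, we have
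$$\operatorname{div}\rho_i+mB=g_X^*H_i .$$
Thus $(X,\rho)$ is a marked variety satisfying the assumptions of Proposition 4.

For $s\in W$, put $\rho^s_i=\phi_s^*\rho_i$. Resolve $\phi_s$ by proper birational morphisms $a:\tilde X\to X_s$ and $b:\tilde X\to X$. Since $b^*(K_X+B)=a^*(K_{X_s}+B_s)$, the morphism $g_X\circ b$ contracts every curve in a fibre of $a$. These fibres are connected and $X_s$ is normal, so $g_X\circ b=g_s\circ a$ for a morphism $g_s:X_s\to\mathbb P^N$. Pulling the last displayed equation back by $b$ and pushing it forward by $a$ gives
$$\operatorname{div}\rho^s_i+mB_s=g_s^*H_i .$$
So $\mathcal O(m(K_{X_s}+B_s))$ is invertible and generated by the $\rho_i^s$, with the same $m$ for all $s\in W$.

**Step 3. Marking the family.** Let $\mathcal F$ be the reflexive sheaf $\mathcal O_{\mathcal X}(m(K_{\mathcal X/S}+\mathcal B))$. Locally it is the kernel of a map of free sheaves. By generic flatness of the cokernel, this description restricts to all fibres after shrinking $S$. Then $\mathcal F|_{X_s}$ is reflexive. It agrees with $\mathcal O(m(K_{X_s}+B_s))$ on the smooth locus, hence everywhere.

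By Step 2 and Nakayama's lemma, $\mathcal F$ is invertible near $X_s$ for $s\in W$. As $f$ is proper, we may shrink $S$ so that $\mathcal F$ is invertible. Shrinking again, we may assume that $f_*\mathcal F$ is locally free and commutes with base change.

The tuples $(s,\rho^s_0,\dots,\rho^s_N)$, for $s\in W$, are now $k$-points of the total space of the vector bundle $(f_*\mathcal F)^{\oplus(N+1)}$. Let $S'$ be an irreducible component of their closure that dominates $S$. The tuples lying on $S'$ are dense in it.

The pullback of $\mathcal F$ to $\mathcal X\times_SS'$ has tautological sections $\sigma_0,\dots,\sigma_N$. At each of our tuples, these sections generate the sheaf on the fibre, and none of them vanishes identically there. Both conditions are open on $S'$, so we may replace $S'$ by a smooth dense open subset where they hold. Where $\sigma_i$ generates, its divisor as a form is the pullback of $-m\mathcal B\le0$. So $\sigma$ is a marking. It determines the boundary of each fibre:
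$$-mB_s=\min_i\operatorname{div}(\sigma_i|_{X_s}).\tag{3}$$

**Step 4. Conclusion.** Over a dense set of $k$-points of $S'$, the marked fibre is birational to $(X,\rho)$. By Proposition 4 and (3), all fibres over $S'(\mathbb C)$ are isomorphic as pairs.

Compare a $k$-point of $S'$ with a generic complex point. Since $S'$ dominates $S$, the generic fibre of $(\mathcal X/S,\mathcal B)$ becomes isomorphic over $\mathbb C$ to a closed fibre. Spreading out proves the claim, and with it Theorem 1. ∎
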